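\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\ff}{\mathbf f}
\newcommand{\sm}{\mathsf m}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sC}{\mathsf C}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}.}

\title{The decoupling limit of ghost-free Multi-Gravity:\\
All trees, all helicities and the limits of multi-Galileon duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the $\Lambda_3$ decoupling limit, for all helicities, of every theory of $N$ vielbeins built as a tree of bimetric and determinant interactions. We show that near the vacuum it propagates $2+5(N-1)$ degrees of freedom at the non-linear level. The proof also applies away from the limit and places no restriction on the Lorentz boosts. We then determine when the helicity-0 interactions are multi-Galileons. They are for a star of bimetric links and for a single determinant. For every other tree, at generic couplings, a soft theorem shows that no Galileon-invariant theory has the same four- and five-point amplitudes. No duality can then bring the interactions to multi-Galileon form.
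\end{abstract}

\tableofcontents

\section{Introduction}

The decoupling limit isolates the least suppressed interactions of a massive spin-2 field. In ghost-free massive gravity \cite{dRGT} and bigravity \cite{HR} it is known for all helicities \cite{vectors,FT}, and the helicity-0 mode is a Galileon \cite{NRT}. In bigravity this relies on the Galileon duality \cite{FT,duality}, which relates the descriptions of that mode in the coordinates of the two metrics.

Noller and Scargill \cite{NS} extended the helicity-2 and helicity-0 limit to multi-gravity \cite{HiR} with pairwise interactions on a tree. For star graphs they obtained a multi-Galileon. For other trees their dualities left higher-derivative cross terms, whose health they argued one term at a time. They posed the problem of deriving the limit for all ghost-free models and all helicities. Alberte et al.\ \cite{Alberte} later gave the full limit of a line with two massive fields and its bi-Galileon form, and discussed the extension to more fields.

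The list of models has changed since \cite{NS}. Cycles of pairwise interactions have ghosts \cite{cycles}, but Hassan and Schmidt-May \cite{HSM} found an interaction beyond pairwise couplings, the determinant of a sum of vielbeins. Flinckman and Hassan \cite{FH2} argue that trees of bimetric and determinant interactions exhaust the ghost-free potentials of \cite{HiR}, and check necessary conditions for such trees. For a single determinant they obtained the full set of constraints under the restriction that all vielbeins have equal boosts \cite{FH1}.

Here we treat this whole class and establish the following.
\begin{itemize}
\item Every such tree has a finite $\Lambda_3$ limit, which we give in closed form for all helicities.
\item With all interactions present at once, the theory has $2+5(N-1)$ degrees of freedom near the vacuum. This holds both in the limit and at finite graviton mass, without the equal-boost restriction.
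\item At generic couplings, the helicity-0 sector is equivalent to a multi-Galileon if and only if the theory is a star or a single determinant. The higher-derivative terms of \cite{NS} therefore cannot be removed by a better choice of variables, already for a line of four metrics.
\end{itemize}
Two earlier ideas are central to the proofs. We write the constraints as differential forms, as was done for one massive graviton in \cite{covariant}. We also generalise the multi-Galileon soft theorem of Kampf and Novotn\'y \cite{KN}.

\medskip\noindent{\it Outline:} Section \ref{sec-setup} defines the theories. Section \ref{sec-dec} derives the limit and its equations of motion, and section \ref{sec-dof} counts degrees of freedom. Section \ref{sec-dual} decides which theories are multi-Galileons, using an amplitude computed in the appendix. We conclude in section \ref{sec-conc}.

\medskip\noindent{\it Conventions:} We work in four dimensions, with signature $(-+++)$ and without matter. Lorentz indices $a,b,\ldots$ are moved with $\eta_{ab}$. Labels $i,j,I,J,L,\alpha,\beta$ are summed only when a sum is shown. Wedge products are implicit. For vector-valued forms $p,q,u,v$ and a Lorentz-algebra-valued form $\lambda$ we write
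\[
p\cdot q=p_aq^a,\qquad
\la p,q,u,v\ra=\epsilon_{abcd}\,p^aq^bu^cv^d,\qquad
[\lambda;p,q]=\epsilon_{abcd}\,\lambda^{ab}p^cq^d .
\]
On one-forms the dot is antisymmetric and $\la\cdots\ra$ is symmetric. Powers denote repeated entries, and $\la dx^4\ra=24\,d^4x$.

\section{Theories, St\"uckelberg fields and an identity}\label{sec-setup}

\subsection{Trees of links and determinants}

There are $N\ge2$ sites with vielbeins $e_i$. Each interaction involves a set $B$ of sites, which we call a block. The graph joining each block to its sites is a tree. We assume a flat vacuum with proportional vielbeins and rescale them to be equal there. This fixes the cosmological terms, and the action is
\begin{align}
S&=\frac{M^2}{4}\sum_i\mu_i^2\int[R_i;e_i,e_i]+m^2M^2\sum_B\int V_B,\label{action}\\
V_B&=\sum_\alpha c_\alpha\Big(\sum_{I\in B}t_{\alpha I}\la e_I^4\ra-\la u_\alpha^4\ra\Big),\qquad
u_\alpha=\sum_{I\in B}t_{\alpha I}e_I,\qquad \sum_{I\in B}t_{\alpha I}=1.\label{pot}
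\end{align}
Blocks are of two kinds, and we attach weights $\tau_I$ to each.
\begin{itemize}
\item A {\it determinant} has at least three sites, a single $\alpha$, and all $t_I\neq0$. We set $\tau_I=t_I$.
\item A {\it link} has two sites $i,j$ and three values of $\alpha$. We set $\tau_i=\tau_j=\frac12$.
\end{itemize}
For a link with $t=t_{\alpha j}$, the bracket in \eqref{pot} is $\sum_{n=2}^4\binom4n(t-t^n)\la e_i^{4-n},(e_j-e_i)^n\ra$. Three distinct values $t\ne0,1$ give independent combinations, so a link is the general bimetric potential with this vacuum. A {\it star} is a tree of links that all share one site.

Put $\gamma_{\alpha I}=c_\alpha t_{\alpha I}$ and $v=\sum_I\tau_Ie_I$. For either kind of block,
\begin{equation}\label{kappa}
u_\alpha=e_I+\kappa_{\alpha I}(v-e_I),
\end{equation}
with $\kappa_{\alpha I}=1$ for a determinant and $\kappa_{\alpha I}=2(1-t_{\alpha I})$ for a link.

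The Fierz--Pauli mass terms are governed by the symmetric matrices
\begin{equation}
(\sm_Bw)_I=\sum_\alpha\gamma_{\alpha I}\Big(w_I-\sum_Jt_{\alpha J}w_J\Big),\qquad \sm=\sum_B\sm_B .
\end{equation}
We assume that $N-1$ squared masses are positive. On a tree this means $w^T\sm_Bw>0$ unless $w$ is constant on $B$.

\subsection{St\"uckelberg fields}

We use units with $\Lambda_3^3=m^2M=1$. The prefactors in \eqref{action} become $m^{-4}$ and $m^{-2}$, and the decoupling limit is $m\to0$. Each block is given its own coordinates $y^a$, maps $\phi_I(y)$ to its sites, and Lorentz matrices $\Lambda_I(y)$. We usually suppress the block label. In $V_B$ we substitute
\begin{equation}\label{stuck}
e_I=\Lambda_I\,(d\phi_I+m^2h_I),\qquad h_I^a=h^a_{I\,b}(\phi_I)\,d\phi_I^b,
\end{equation}
with $h_{I\,ab}$ symmetric. On a tree the new fields are pure gauge. We expand them as
\begin{equation}\label{expand}
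\phi_I=X_I+mA_I,\qquad X_I^a=y^a+\pa^a\pi_I(y),\qquad \Lambda_I=e^{m\omega_I},\qquad \sum_I\tau_I\pi_I=0 .
\end{equation}
Thus the scalars are gradients in the coordinates $y=\sum_I\tau_IX_I$, which belong to none of the sites. This choice is suggested by the derivation of the determinant from a star with a non-dynamical centre \cite{HSM}.

Reparametrisations and Lorentz rotations of the whole block act, as $m\to0$, by $\delta A_I=\zeta^a\pa_aX_I$ and $\delta\omega_I=\lambda$. We can use them to impose the algebraic gauge $\sum\tau_IA_I=\sum\tau_I\omega_I=0$. Since $\sum_B(|B|-1)=N-1$, there are $N-1$ independent scalars and $N-1$ vectors.

\subsection{An identity}

Antisymmetrise $\epsilon_{abcd}\,p_f$ over its five indices and contract with $\xi^a\lambda^{bf}u^cu^d$. For zero-forms $\xi,\lambda$ and one-forms $p,u$ this gives
\begin{equation}\label{id1}
\la\xi,\lambda p,u,u\ra=-\tfrac12(\xi\cdot p)[\lambda;u,u]+(p\cdot u)[\lambda;\xi,u].
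\end{equation}
If $\lambda$ is a one-form, the first term on the right changes sign. Replacing $\xi$ by $u$ in \eqref{id1} gives
\begin{equation}\label{id2}
\la\lambda p,u^3\ra=\tfrac32\,(p\cdot u)[\lambda;u,u].
\end{equation}

\section{The decoupling limit}\label{sec-dec}

\subsection{The action}

Let $U_\alpha=\sum_It_{\alpha I}X_I$ and $W_\alpha=\sum_It_{\alpha I}(dA_I+\omega_IdX_I)$. Then
\[
u_\alpha=dU_\alpha+mW_\alpha+m^2\sum_It_{\alpha I}\big(h_I+\omega_IdA_I+\tfrac12\omega_I^2dX_I\big)+O(m^3),
\]
where $h_I$ is now evaluated at $\phi_I=X_I$. Also $\la e_I^4\ra=\la d\phi_I^4\ra+4m^2\la h_I,dX_I^3\ra+O(m^3)$.

The terms of $V_B$ of order $m^0$ and $m^1$ could make the limit diverge. All of them are total derivatives except $\la\omega_IdX_I,dU_\alpha^3\ra$. By \eqref{id2} and \eqref{kappa}, this term is proportional to
\[
dX_I\cdot dU_\alpha=\kappa_{\alpha I}\,dX_I\cdot dy=\kappa_{\alpha I}\,\pa_a\pa_b\pi_I\,dy^bdy^a=0 .
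\]
Collecting the terms of order $m^2$ gives our first result.

\head{Result 1} {\it Up to total derivatives $S=S_0+O(m)$, where
\begin{align}
S_0&=\sum_i\frac{\mu_i^2}{4}\int[r_i;h_i,dX_i]+\sum_B\int L_B,\label{S0}\\
L_B&=4\sum_{\alpha,I}\gamma_{\alpha I}\Big(\la h_I,dX_I^3\ra-\big\la h_I+\omega_IdA_I+\tfrac12\omega_I^2dX_I,\,dU_\alpha^3\big\ra\Big)
-6\sum_\alpha c_\alpha\la W_\alpha^2,dU_\alpha^2\ra.\nonumber
\end{align}
Here $r_i^{ab}=d\big((\pa^bh^a_{i\,c}-\pa^ah^b_{i\,c})\,dX_i^c\big)$ is the linearised curvature in the coordinates $X_i$.}

\medskip
For one link this is the bigravity limit of \cite{FT} in different variables. For a determinant, in the gauge above and with $\Pi_I=\pa\pa\pi_I$, it reads
\begin{align}
L_B=24c\,d^4y\,\Big\{&\sum_It_I\Big(\det(1+\Pi_I)\tr h_I(X_I)-\tr\big[h_I(X_I)(1+\Pi_I)\big]\Big)\nonumber\\
&-\sum_It_I\tr\big[\omega_I\,\pa A_I+\tfrac12\omega_I^2(1+\Pi_I)\big]
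+\tfrac12\tr\Big(\sum_It_I\omega_I\Pi_I\Big)^2\Big\}.
\end{align}
The last term couples the Lorentz fields of all sites in the block.

\subsection{Equations of motion}\label{subsec-eom}

Varying \eqref{S0} directly with respect to $\pi_I$ produces higher derivatives. We obtain a better form by working at finite $m$ first.

\head{Four differential forms}
Let $\Omega_I$, $D_I$ and $R_I$ be the torsion-free connection, covariant derivative and curvature of \eqref{stuck}. Define $K_{IJ}=(\Omega_I-\Omega_J)/m$ and $\cR_I=R_I/m^2$. These are regular at $m=0$, where
\begin{equation}\label{dictionary}
e_I=dX_I,\quad u_\alpha=dU_\alpha,\quad v=dy,\quad K_{IJ}=d\omega_J-d\omega_I,\quad \cR_I=r_I .
\end{equation}
For each site $I$ of a block put
\begin{align}
\Theta_I&=e_I\cdot v,\qquad
\cB_I=\sum_J\tau_JK_{IJ\,ab}\,e_I^ae_J^b,\qquad
\cJ_I=\sum_{\alpha,J}\gamma_{\alpha I}t_{\alpha J}[K_{IJ};u_\alpha,u_\alpha],\nonumber\\
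\Psi_I&=\sum_{\alpha,J}\gamma_{\alpha I}t_{\alpha J}\Big([\cR_I-\cR_J-K_{IJ}K_{IJ};u_\alpha,u_\alpha]
-2\sum_Lt_{\alpha L}[K_{IJ};K_{JL}e_L,u_\alpha]\Big).\label{forms}
\end{align}
Using $D_Ie_J=mK_{IJ}e_J$ and $D_JK_{IJ}=m(\cR_I-\cR_J-K_{IJ}K_{IJ})$, one finds
\begin{equation}\label{closure}
d\Theta_I=m\cB_I,\qquad d\cB_I=0,\qquad d\cJ_I=m\Psi_I .
\end{equation}
The sums $\sum\tau_I\Theta_I$ and $\sum\cJ_I$ vanish by antisymmetry, and hence so do $\sum\tau_I\cB_I$ and $\sum\Psi_I$. All these identities extend to $m=0$ by continuity.

\head{Lorentz variations}
Under $\delta e_I=\lambda_Ie_I$, equations \eqref{id2} and \eqref{kappa} give
\begin{equation}\label{varL}
\delta V_B=-6\sum_I\Theta_I\sum_\alpha\gamma_{\alpha I}\kappa_{\alpha I}[\lambda_I;u_\alpha,u_\alpha].
\end{equation}
The number $\sum_\alpha\gamma_{\alpha I}\kappa_{\alpha I}$ is $ct_I$ for a determinant and $2(\sm_B)_{II}$ for a link, so it is non-zero. Near the vacuum the inner sum therefore ranges over all two-forms, and the Lorentz equations are $\Theta_I=0$.

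\head{Variations of the maps}
Under $\delta\phi_I=\zeta_I$ we have $\delta e_I=D_I\xi_I+\lambda_Ie_I$, with $\xi_I=\Lambda_I(1+m^2h_I)\zeta_I$ and a Lorentz rotation $\lambda_I=O(m^2\zeta)$. Integrating by parts, the $\xi$ terms change $V_B$ by
\[
12m\sum_{\alpha,I,J}\gamma_{\alpha I}t_{\alpha J}\la\xi_I,K_{IJ}e_J,u_\alpha,u_\alpha\ra .
\]
By \eqref{id1} this equals $6m\sum\gamma_{\alpha I}t_{\alpha J}(\xi_I\cdot e_J)[K_{IJ};u_\alpha,u_\alpha]$ plus multiples of the $\Theta_J$.

If $\sum\tau_I\xi_I=0$, we may replace $e_J$ by $v$ in this sum. For a link this follows from $\xi_j=-\xi_i$. For a determinant, write $mK_{IJ}=\Omega_I-\Omega_J$. The $\Omega_J$ terms then vanish on summing over $I$, and in the $\Omega_I$ terms $\sum_Jt_Je_J=v$. Thus
\begin{equation}\label{varD}
\delta S=\frac6m\int\sum_I(\xi_I\cdot v)\,\cJ_I+\frac1m\int\sum_I\Theta_I\,O(\xi),
\end{equation}
where $O(\xi)$ is linear in $\xi$ and regular at $m=0$. Any other variation differs from one of these by a reparametrisation of the block. For $m>0$ the St\"uckelberg equations are therefore $\Theta_I=\cJ_I=0$, and they imply $\cB_I=\Psi_I=0$.

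\head{The limit}
In the variables \eqref{expand} we have $\Theta_I=O(m)$. By \eqref{varL}, the $\omega$ equations of $S_0$ are $\lim\Theta_I/m=0$. In the gauge $\sum\tau_IA_I=0$ they read
\begin{equation}\label{F}
d(A_{Ia}dy^a)=\sum_J\tau_J(\omega_I-\omega_J)_{ab}\,dX_I^adX_J^b .
\end{equation}
Taking $\xi_I=O(m)$ in \eqref{varD} shows that the $A$ equations are $\cJ_I=0$.

Finally, choose test functions $f_I$ with $\sum\tau_If_I=0$ and define $\xi_I$ by $\xi_I\cdot v=df_I$. Then $\zeta_I=\pa f_I+O(m)$, so this is the variation $\delta\pi_I=f_I$ accompanied by a finite $\delta A_I$. By \eqref{closure}, the first term of \eqref{varD} is $-6\int\sum f_I\Psi_I$. The second tends to a multiple of \eqref{F}. Once the $\omega$ and $A$ equations hold, the $\pi$ equations are therefore $\Psi_I=0$.

We can now drop $\pi_I$ and $A_I$ altogether. By the Poincar\'e lemma, $\Theta_I=dX_I\cdot dy=0$ says that the $\pi_I$ exist locally, and $\cB_I=0$ says that \eqref{F} can be solved for the $A_I$. Hence, near the vacuum and for every $m\ge0$, the complete field equations are
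\begin{gather}
\Theta_I=\cB_I=\cJ_I=\Psi_I=0,\label{eom1}\\
\mu_i^2\,\epsilon_{abcd}\,e_i^b\cR_i^{cd}=8\sum_\alpha\gamma_{\alpha i}\,\epsilon_{abcd}\big(u_\alpha^bu_\alpha^cu_\alpha^d-e_i^be_i^ce_i^d\big).\label{eom2}
\end{gather}
In the Einstein equation \eqref{eom2}, $\alpha$ runs over all blocks containing $i$, each rotated to the Lorentz frame of that site. At $m=0$ these equations are polynomial in the one-forms and curvatures listed in \eqref{dictionary}.

\section{Degrees of freedom and the absence of ghosts}\label{sec-dof}

On a tree the maps of the different blocks compose consistently. We may therefore regard all fields as functions of $x=\phi_1$, with $\phi_i=X_i$ when $m=0$. Let $\Sigma$ be the surface $x^0=0$. The {\it constraints} are the pull-backs to $\Sigma$ of $\Theta_I=\cB_I=\cJ_I=0$ and of \eqref{eom2}. We work locally with real-analytic fields. As in general relativity, a degree of freedom means two free functions of three variables in the initial data, modulo gauge.

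\head{Result 2} {\it Fix $m\ge0$. Analytic data that satisfy the constraints and are sufficiently close to the vacuum extend to a local solution. It is unique, up to gauge, among analytic solutions near the vacuum. Modulo gauge the data contain $10N-6$ free functions of three variables, so there are $2+5(N-1)$ degrees of freedom.}

\subsection{Evolution}

\head{A first-order system}
Introduce unknowns $P_{i\,c}^{ab}$ that stand for $\pa h_i^{ab}/\pa\phi_i^c$, and use them to write the connections and curvatures. Let $Y=(\phi_2,\ldots,\phi_N,\omega,h,P)$, in the gauge $\sum\tau_I\omega_I=0$. Closeness to the vacuum refers to $Y$ and its first derivatives. With $\iota_0$ denoting contraction with $\pa/\pa x^0$, impose
\begin{gather}
\iota_0\Theta_I=\iota_0\cB_I=\iota_0\cJ_I=0,\qquad \Psi_I=0,\label{ev1}\\
\iota_0(dh_i-P_{i\,c}\,d\phi_i^c)=0,\qquad \iota_0(dP_{i\,c}\,d\phi_i^c)=0,\qquad G^{\rm red}_{i\,ab}=T_{i\,(ab)},\label{ev2}
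\end{gather}
omitting one redundant $I$ in each block. Here $G_{i\,ab}=T_{i\,ab}$ is \eqref{eom2} in tensor form, and $G^{\rm red}$ is the Einstein tensor reduced in harmonic coordinates $\phi_i$. At linear order $G^{\rm red}_{ab}=-\Box\bar h_{ab}$, where the bar denotes trace reversal.

There are $(3+3+3+1)(N-1)$ equations in \eqref{ev1} and $(10+30+10)N$ in \eqref{ev2}. This matches the number of components of $Y$. All equations are analytic in $Y$ and $\pa Y$.

\head{Solving for the time derivatives}
We show that the Jacobian with respect to $\dot Y=\pa_0Y$ is invertible at the vacuum. Put $\phi_i=x+z_i$, linearise, and keep only time derivatives. The resulting homogeneous equations do not depend on $m$. Below, $k,l$ are spatial indices.
\begin{enumerate}
\item $\Theta_I$ becomes $d(z_I-\sum_J\tau_Jz_J)\cdot dx$. So $\dot z_I^k$ is the same for all sites of a block. Since $z_1=0$, all $\dot z_i^k$ vanish.
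\item $\cB_I$ becomes $-d\omega_{I\,ab}\,dx^adx^b$, which gives $\dot\omega_I^{kl}=0$. Likewise $\cJ_I$ becomes $-[d(\sm_B\omega)_I;dx,dx]$, which gives $\sm_B\dot\omega^{0k}=0$ and hence $\dot\omega_I^{0k}=0$.
\item The first two equations of \eqref{ev2} give $\dot h_i=0$ and $\dot P_{i\,k}=0$.
\item The right-hand side of \eqref{eom2} becomes $-24\,\epsilon_{abcd}\,dx^bdx^cd(\sm z)_i^d$. Put $\varsigma_i=(\sm\dot z^0)_i/\mu_i^2$. By step 1, $T_{i\,0a}=0$ and $T_{i\,kl}$ is a fixed non-zero multiple of $\varsigma_i\delta_{kl}$. The reduced equation sets $\dot{\bar P}_{i\,0}^{ab}=T_i^{ab}$.
\item Since $\dot{\bar P}_{i\,0}^{0a}=0$, the harmonic gauge terms vanish and $G_i=G_i^{\rm red}$. The scalar curvature of site $i$ is then a fixed non-zero multiple of $\varsigma_i$, and $\Psi_I=0$ becomes $\sm_B\varsigma=0$.
\end{enumerate}
It follows that $\varsigma_i$ is independent of $i$. But $\sum_i\mu_i^2\varsigma_i=\sum_i(\sm\dot z^0)_i=0$, so $\varsigma=0$. Then $\dot P_{i\,0}=0$, and $\sm\dot z^0=0$ together with $z_1=0$ gives $\dot z^0=0$. The Jacobian has no kernel.

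By the implicit function theorem, the system can be solved analytically for $\dot Y$ near the vacuum. The Cauchy--Kovalevskaya theorem then gives a unique local analytic solution.

\head{The constraints propagate}
If a form $\theta$ obeys $\iota_0\theta=\iota_0d\theta=0$, its Lie derivative along $\pa_0$ vanishes. It is then zero whenever its pull-back to $\Sigma$ is zero. Apply this first to $dh_i-P_{i\,c}d\phi_i^c$. It shows that $P$ is the derivative of $h$, so \eqref{closure} holds. Applying it to $\cB_I$, $\Theta_I$ and $\cJ_I$ then gives all of \eqref{eom1}.

By section \ref{subsec-eom}, each $\int V_B$ is now stationary under Lorentz rotations and diffeomorphisms of each of its sites. So $T_{i\,ab}$ is symmetric and conserved, and the usual harmonic gauge argument applies \cite{Wald}. The gauge vector, which is $\pa^a\bar h_{ab}$ at $m=0$, obeys a homogeneous linear wave equation. It vanishes on $\Sigma$ by choice of gauge, and its normal derivative vanishes by the constraints. Hence it vanishes everywhere and \eqref{eom2} holds.

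Conversely, every analytic solution near the vacuum can be put in this gauge and then solves \eqref{ev1} and \eqref{ev2}. This proves existence and uniqueness. In particular there are no further constraints.

\subsection{Counting the data}

\head{In the decoupling limit}
Given the spacelike embedding $y|_\Sigma$, the constraint $dX_I\cdot dy|_\Sigma=0$ says that the tangential part of $X_I-y$ is a gradient. The normal part is free, so the solutions depend on two functions. The same holds with $X_I$ and $y$ exchanged.

Now move outwards from site 1. In each block one $X_I$ is already known. Choosing $y$, and then $|B|-2$ of the other $X_J$, takes two functions each. The last $X_J$ is fixed by $y=\sum\tau_IX_I$, and its constraint follows from $\sum\tau_I\Theta_I=0$. The scalars thus contribute $2(N-1)$ functions.

The constraints $\cB_I|_\Sigma=\cJ_I|_\Sigma=0$ can be solved for $\pa_3\omega_I^{12}$ and $\pa_3\omega_I^{03}$, as the linearisations in step 2 show. They leave $4(N-1)$ free functions.

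The remaining constraints are those of linearised gravity, with a source fixed by the $X_i|_\Sigma$. Any extension of the $\pi_I$ off $\Sigma$ makes this source symmetric and conserved, so a particular solution exists locally. Two solutions differ by the data of a free graviton, which contain four functions modulo gauge. The total is $2(N-1)+4(N-1)+4N=10N-6$.

\head{At finite mass}
Choose the harmonic coordinates of each site so that, on $\Sigma$, $\phi_i=x$ and the metric has unit lapse and zero shift in those coordinates. The data are the spatial metrics $\hat g_i$, the extrinsic curvatures $\chi_i$ and the $\omega_I$. They have $12N+6(N-1)$ components. The constraint $\cB_I|_\Sigma=0$ now follows from $\Theta_I|_\Sigma=0$. Linearising the others at the vacuum shows that they can be solved as follows.
\begin{center}
\begin{tabular}{lll}
Constraint & Solved for & Number\\\hline
$\Theta_I|_\Sigma$ & $\omega_I^{kl}$ & $3(N-1)$\\
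$\cJ_I|_\Sigma$ & $\pa_3\omega_I^{03}$ & $N-1$\\
momentum & $\pa_3(\chi_{i\,3k}-\delta_{3k}\,\chi_{i\,ll})$ & $3N$\\
Hamiltonian & $\pa_3^2(\hat g_{i\,11}+\hat g_{i\,22})$ & $N$
\end{tabular}
\end{center}
The first line is algebraic. The others contain at most first derivatives of $\omega$ and $\chi$ and second derivatives of $\hat g$, so they form a Cauchy--Kovalevskaya system in $x^3$. This leaves $10N-2$ free functions. Four of them describe the choice of $\Sigma$ and of coordinates on it, and we again obtain $10N-6$. This completes the proof of Result 2.

The equations $\cJ_I|_\Sigma=0$ contain no lapses or shifts. They play the role of the tertiary constraints of \cite{FH1}, here for unequal boosts and for any tree.

\section{Multi-Galileon dualities and their limits}\label{sec-dual}

\subsection{Demixing}\label{subsec-demix}

A multi-Galileon action is a linear combination of the totally symmetric functionals
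\[
G(f_0,\ldots,f_n)=\int f_0\,\la dX^{4-n},d\pa f_1,\ldots,d\pa f_n\ra,\qquad 1\le n\le 4,
\]
with all fields written in the same coordinates $X$. We use the Galileon duality \cite{FT,duality} in the following form. If $X=y+\pa\pi(y)$ and $\sigma(X)=-\pi(y)-\frac12(\pa\pi)^2$, then $y=X+\pa\sigma(X)$, and $\delta\sigma=-\delta\pi$ at corresponding points. Each $G(\sigma^n)$ is a linear combination of the $G(\pi^k)$ with $k\ge n$.

Let $\sigma_I$ be the dual of $\pi_I$. By \eqref{kappa}, $U_\alpha=X_I+\pa\sigma_{\alpha I}$ with $\sigma_{\alpha I}=\kappa_{\alpha I}\sigma_I$. Fix a site, drop its label, and let $\psi=\sum_\alpha\gamma_\alpha\sigma_\alpha$, summed over all blocks containing the site. Its graviton couples through
\begin{equation}\label{mix}
-12\la h,dX^2,d\pa\psi\ra-12\sum_\alpha\gamma_\alpha\la h,dX,(d\pa\sigma_\alpha)^2\ra-4\sum_\alpha\gamma_\alpha\la h,(d\pa\sigma_\alpha)^3\ra .
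\end{equation}
Now shift $h\to h+H$, where
\[
H_{ab}=\frac{12}{\mu^2}\Big(-\psi\,\eta_{ab}+\sum_\alpha\gamma_\alpha\pa_a\sigma_\alpha\pa_b\sigma_\alpha\Big),\qquad
r^{ab}(H)=\frac{24}{\mu^2}\Big(dX^{[a}d\pa^{b]}\psi+\sum_\alpha\gamma_\alpha\,d\pa^a\sigma_\alpha\,d\pa^b\sigma_\alpha\Big).
\]
This removes the first two couplings in \eqref{mix}. The pure scalar action it generates is \eqref{mix} at $h=H$, with the first two terms halved. Integrating by parts gives $S_{\rm sc}=\sum_iS_i$, with
\begin{align}
S_i=\frac{24}{\mu_i^2}\Big\{&3G(\psi,\psi)+\sum_\alpha\gamma_\alpha\big[6G(\psi,\sigma_\alpha^2)+2G(\psi,\sigma_\alpha^3)\big]\nonumber\\
&+\sum_{\alpha,\beta}\gamma_\alpha\gamma_\beta\big[3G(\sigma_\alpha^2,\sigma_\beta^2)+2G(\sigma_\alpha^2,\sigma_\beta^3)\big]\Big\}.\label{Ssc}
\end{align}
Each $S_i$ is a multi-Galileon in its own coordinates $X_i$. The question is whether the sum can be written as one.

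The remaining graviton coupling involves at least three scalars, and $(A,\omega)$ enter \eqref{S0} quadratically. So $S_{\rm sc}$ alone determines the tree amplitudes $\cA_4$ and $\cA_5$ of four and five helicity-0 modes.

\subsection{A soft theorem}

\head{The symmetry}
For $w\in\mathbb R^N$ put $w_B=\sum_{I\in B}\tau_Iw_I$ and $\hat w_{BI}=w_I-w_B$. The map $w\mapsto\hat w$ is onto the flavour space of the fields $\pi_{BI}$, and its kernel consists of the constant vectors. The quadratic part of \eqref{Ssc} is $\frac12\int(\pi,\Box\pi)$, where
\[
(\hat w,\hat w)=864\sum_i(\sm w)_i^2/\mu_i^2
\]
is a positive definite inner product.

Translate each site separately, $X_i\to X_i+w_ib$, with $b$ a constant vector. At site $i$ this is a common translation of all the $\sigma_{\alpha i}$ together with Galileon shifts. It therefore leaves each $S_i$ invariant. Since $y\to y+w_Bb$, it acts on the fields as
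\begin{equation}\label{sym}
\delta\pi=\hat w\,(b\cdot x)-\sD_w\,b\cdot\pa\pi,\qquad (\sD_w\pi)_{BI}=w_B\,\pi_{BI},
\end{equation}
where $x$ now denotes the dummy argument of all fields. Constant shifts of $\pi$ are also symmetries. The commutator of two transformations \eqref{sym} is a constant shift proportional to
\begin{equation}\label{twist}
(\sD_w\hat w'-\sD_{w'}\hat w)_{BI}=w_Bw'_I-w'_Bw_I .
\end{equation}
Ordinary Galileon shifts commute. Non-commuting ones appear in the twisted algebras of \cite{BB}, where the commutator shifts additional fields. We now show how \eqref{twist} enters the amplitudes.

An amplitude is multilinear in the flavour vectors of its legs. We write $\mathsf X^{(k)}$ for a matrix $\mathsf X$ acting on the $k$-th of them.

\head{Result 3} {\it Consider a Poincar\'e-invariant scalar action, local at each order in the fields, whose quadratic part is $\frac12\int(\pi,\Box\pi)$. Suppose it is invariant under constant shifts and under \eqref{sym}, for some matrices $\sD_w$ linear in $w$. For a soft leg of flavour $\hat w$ and momentum $q$, at generic hard momenta and $n\geq4$, the tree amplitudes obey
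\begin{equation}\label{soft}
\cA_{n+1}=\sum_{k=1}^n(q\cdot p_k)\,\sS_w^{(k)}\cA_n+O(q^2),\qquad \sS_w\ff=\sC(\hat w,\ff)-\sD_w\ff .
\end{equation}
Here $\sC$ is a symmetric bilinear map on flavour space, and $\sS_w$ is self-adjoint.}

\medskip
For multi-Galileons, where $\sD=0$, this is the theorem of \cite{KN}. To prove it in general, let $\Gamma_n$ be the off-shell vertices, with $\Gamma_2=-p^2(\ff_1,\ff_2)$. Expand the soft wave as $\hat we^{iq\cdot x}=\hat w(1+iq\cdot x)+O(q^2)$. The two symmetries give
\begin{equation}\label{ward}
\Gamma_{n+1}=-\sum_{k=1}^n(q\cdot p_k)\,\sD_w^{(k)}\Gamma_n+O(q^2),\qquad n\ge2 .
\end{equation}
This is the change of $\Gamma_n$ under $\pi(p)\to(1-q\cdot p\,\sD_w)\pi(p)$. Such a change cancels between the propagators and vertices of a tree graph. Attaching the soft leg to all vertices and internal lines therefore gives $-\sum_k(q\cdot p_k)\sD_w^{(k)}\cA_n$, summed over external legs only.

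It remains to attach the soft leg to an external line. The vertex $\Gamma_3$ is a polynomial in $p_1^2,p_2^2,p_3^2$ that vanishes when any one momentum does. This excludes terms with fewer than four derivatives. A basis of four-derivative terms consists of $p_1^2(p_2\cdot p_3)$, $p_1^2p_2^2$ and their cyclic images, and the second type is also excluded. Hence
\begin{equation}\label{cubic}
\Gamma_3=p_1^2(p_2\cdot p_3)\,\big(\ff_1,\sC(\ff_2,\ff_3)\big)+\text{cyclic}+O(p^6),
\end{equation}
with $\sC$ symmetric by Bose symmetry. When legs 2 and 3 are on shell, $p_1^2$ cancels the propagator and leaves $(q\cdot p_k)\,\sC(\hat w,\ff_k)+O(q^2)$. This proves \eqref{soft}.

Finally, inserting \eqref{cubic} into \eqref{ward} with $n=2$ gives
\[
\big(\ff',\sC(\hat w,\ff)\big)-\big(\ff,\sC(\hat w,\ff')\big)=(\sD_w\ff,\ff')-(\ff,\sD_w\ff'),
\]
which says that $\sS_w$ is self-adjoint.

\subsection{Which theories are multi-Galileons?}

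We call a theory {\it Galileon-invariant} if it satisfies the hypotheses of Result 3 with $\sD=0$. This includes all multi-Galileons, with or without higher-derivative corrections to their vertices. We say that $\cA_4$ {\it splits} if flavour space is an orthogonal sum of two non-zero subspaces and all mixed four-point amplitudes vanish. The appendix shows that, for any tree, this can happen only on a proper algebraic subset of the couplings $(\mu_i,c_\alpha,t_{\alpha I})$.

\head{Result 4} {\it For a star or a single determinant, Galileon dualities turn $S_{\rm sc}$ into a multi-Galileon. For any other tree, if $\cA_4$ does not split, no Galileon-invariant theory with the same flavour space and kinetic term has the same $\cA_4$ and $\cA_5$.}

\head{Stars and single determinants}
In a single determinant, each $S_I$ is a Galileon in the one field $\sigma_I$. By duality it is a Galileon in $\pi_I(y)$. The sum, restricted to $\sum t_I\pi_I=0$, is a multi-Galileon in the coordinates $y$. In a star, each outer site contributes a single-field Galileon, which can be dualised to the coordinates of the centre, as in \cite{NS}.

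\head{All other trees}
Suppose a Galileon-invariant theory, with cubic coupling $\sC'$, has the same $\cA_4$ and $\cA_5$. The matrix $\sZ_w=\sS_w-\sC'(\hat w,\cdot)$ is self-adjoint. Subtracting the two soft theorems gives $\sum_k(q\cdot p_k)\sZ_w^{(k)}\cA_4=0$ for all null $q$. Null vectors span Minkowski space, and the only linear relation among four generic momenta is momentum conservation. So $\sZ=\sZ_w$ satisfies
\begin{equation}\label{centroid}
\sZ^{(1)}\cA_4=\sZ^{(2)}\cA_4=\sZ^{(3)}\cA_4=\sZ^{(4)}\cA_4 .
\end{equation}
On eigenvectors of $\sZ$, this says that $\cA_4$ vanishes unless all four eigenvalues agree. Since $\cA_4$ does not split, $\sZ_w=\ell(w)\,1$ for a linear form $\ell$ on $\mathbb R^N$. For $w=(1,\ldots,1)$ we have $\hat w=0$ and $\sD_w=1$. Hence $\ell(w)=-1$ there, and $\ell\ne0$.

Take $w,w'\in\ker\ell$. Then $\sZ_w\hat w'-\sZ_{w'}\hat w=0$. The symmetric maps $\sC$ and $\sC'$ cancel in this difference, so \eqref{twist} vanishes. The independent linear forms $w_B$ and $w_I$ thus become dependent on $\ker\ell$, which means
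\begin{equation}\label{span}
\ell\in\operatorname{span}(w_B,w_I)\qquad\text{for every block $B$ and every $I\in B$.}
\end{equation}
In particular, every site on which $\ell$ depends belongs to every block.

If all blocks are links, they share a site and the theory is a star. If some block $B$ is a determinant, apply \eqref{span} to two of its sites and compare the coefficients of a third. This shows that $\ell$ is a multiple of $w_B$, which depends on all sites of $B$. Two blocks of a tree share at most one site, so $B$ is the only block. This proves Result 4.

Tree amplitudes are unchanged by invertible field redefinitions that are local at each order in the fields. These include all the dualities of \cite{duality,NS}. Under the hypotheses of the second part of Result 4, no such redefinition produces a multi-Galileon. The smallest examples have $N=4$: a line of three links, and a three-site determinant with one link attached.

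\section{Summary and Conclusions}\label{sec-conc}

We have derived the complete $\Lambda_3$ limit of all trees of bimetric and determinant interactions. For this class, this solves the problem posed in \cite{NS}. The field equations reduce to the Einstein equations and the four families of forms \eqref{forms}. These give $2+5(N-1)$ degrees of freedom, both in the limit and in the full theory.

The helicity-0 action is a sum of multi-Galileons, one for each site. Its Galileon shifts act together with flavour-dependent translations, and the five-point amplitude detects their commutator. At generic couplings a single multi-Galileon description exists only for stars and single determinants.

Our count is local, uses analytic data near a flat vacuum, and does not address hyperbolicity or stability on strongly non-linear backgrounds. We have also not classified the special couplings at which $\cA_4$ splits.

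\appendix
\section{Appendix: The four-point amplitude generically does not split}

The amplitude splits exactly when \eqref{centroid} has a self-adjoint solution that is not a multiple of the identity. These conditions are linear in $\sZ$, with coefficients rational in the couplings. Extra solutions exist only where certain minors vanish. It is therefore enough to find, for each tree, one choice of couplings without them.

\head{A family of couplings}
Choose a root site, and keep only one $c_\alpha$ in each link. In each block, call the site nearest the root the parent and the others its children. For the children set $t_J=s\gamma_J$, with $c=1/s$ and $\gamma_J>0$, and let $s\to0$.

The action \eqref{Ssc} is regular in this limit. Each non-root site $J$, with parent $p$, carries one scalar. We describe it either by $X_J=X_p+\pa\pi_J$ or by its dual, $X_p=X_J+\pa\sigma_J$. The block enters $S_p$ only through a term $\sum_J\gamma_J\pi_J$ in $\psi$, because $\gamma_{\alpha p}=O(1/s)$ and $\sigma_{\alpha p}=O(s)$. A minor that is non-zero at $s=0$ remains so for small $s>0$, so we may work at $s=0$.

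For a site at depth $d\ge1$ take $\mu_J=\gamma_J=\rho^{\,d}$, and for the root take $\mu^2=\rho$. Drop the overall factor 24, quintic terms and terms of order $\rho^2$. A non-root site $I$ with children $J$, and the root, then contribute
\begin{align}
S_I&=3G(\sigma_I^2)+6G(\sigma_I^3)+5G(\sigma_I^4)\nonumber\\
&\quad+\rho\sum_J\big[6G(\pi_J,\sigma_I)+6G(\pi_J,\sigma_I^2)+2G(\pi_J,\sigma_I^3)\big],\label{SI}\\
S_{\rm root}&=3\rho\,G\Big(\sum_J\pi_J,\sum_J\pi_J\Big).\label{Sroot}
\end{align}
Let $E_n=\la dX^{4-n},(d\pa\sigma)^n\ra$. The variation of the first line of \eqref{SI} is $\delta\sigma$ times
\begin{equation}\label{E}
6E_1+18E_2+20E_3=6\la d\pa\sigma,(dX+d\pa\sigma)^3\ra+2E_3+O(\sigma^4).
\end{equation}
Use $dX+d\pa\sigma=dX_p$, $\pa\sigma=-\pa\pi$ and $\delta\sigma=-\delta\pi$. In the parent's coordinates that line becomes $3G(\pi_I^2)+\frac12G(\pi_I^4)$, with no cubic term.

\head{Feynman rules}
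Let $Q=(p_1\cdot p_2)(p_1\cdot p_3)(p_2\cdot p_3)$. Write the cubic and quartic interactions as $\lambda G/3!$ and $gG/4!$, with $\lambda$ and $g$ symmetric in flavour. The cubic vertex with two legs on shell is $-2\lambda(p_1\cdot p_2)^2$. The on-shell quartic vertex is $-2gQ$, and an internal line of momentum $p$ gives $1/(36p^2)$. We also have $\sum_{k=2}^4(p_1\cdot p_k)^3=3Q$. If the same two cubic couplings $\lambda,\lambda'$ occur in all three channels, then
\begin{equation}\label{amp}
\cA_4=Q\,(\lambda\lambda'/6-2g).
\end{equation}
At $\rho=0$ the flavours decouple and each has amplitude $a=-24Q$. This follows from $\lambda=\lambda'=36$, $g=120$ for $\sigma_I$, and also from $\lambda=0$, $g=12$ for $\pi_I$.

\head{First order in $\rho$}
Suppose extra solutions of \eqref{centroid} exist for arbitrarily small $\rho>0$. The linear system is rational in $\rho$, so it then has a traceless self-adjoint solution $\sZ=\sZ_0+\rho\sZ'+\cdots$ with $\sZ_0\ne0$. At order $\rho^0$, the components $(J,I,I,I)$ of \eqref{centroid} make $\sZ_0$ diagonal. Call its entries $b_I$.

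Let $\cA'$ be the $O(\rho)$ coefficient of $\cA_4$, and let the kinetic matrix be proportional to $\delta_{IJ}+\rho k_{IJ}$. For $I\ne J$, the components $(I,I,I,J)$ give $a\,\sZ'_{IJ}=(b_I-b_J)\cA'_{IIIJ}$. Self-adjointness gives $\sZ'_{IJ}-\sZ'_{JI}=(b_I-b_J)k_{IJ}$. Therefore
\[
(b_I-b_J)\,\Delta_{IJ}=0,\qquad \Delta_{IJ}=\frac{\cA'_{IIIJ}+\cA'_{JJJI}}{a}-k_{IJ}.
\]
The quantity $\Delta_{IJ}$ is unchanged by linear redefinitions of order $\rho$. Other flavours contribute to it only at higher order. We need two cases.
\begin{itemize}
\item {\it $I$ and $J$ are both children of the root.} In the root's coordinates they mix only through \eqref{Sroot}. So the mixed $\cA'$ vanish, $k_{IJ}=1$, and $\Delta_{IJ}=-1$.
\item {\it $J$ is a child of a non-root site $I$.} Use $\sigma=\sigma_I$ and $\pi=\pi_J$ in the coordinates $X_I$, and redefine $\sigma\to\sigma-\rho\pi$. By \eqref{SI} and \eqref{E}, the mixing becomes $-\rho\,[12G(\pi,\sigma^2)+18G(\pi,\sigma^3)]$. Hence $k_{IJ}=\cA'_{JJJI}=0$. Equation \eqref{amp} with $\lambda=36$, $\lambda'=-24\rho$ and $g=-108\rho$ gives $\cA'_{IIIJ}=72Q$. So $\Delta_{IJ}=-3$.
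\end{itemize}
These pairs connect all flavours, so all $b_I$ are equal. This contradicts $\sZ_0$ being traceless and non-zero. Hence $\cA_4$ does not split for small $\rho>0$.

\end{document}
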